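\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=magenta,citecolor=blue]{hyperref}

\counterwithout{subsection}{section}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\arabic{subsection}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rL}{\mathbf L}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\dP}{\mathbb P}
\newcommand{\dQ}{\mathbb Q}
\newcommand{\dB}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\om}{\omega}
\newcommand{\omi}{\omega_1}
\newcommand{\sq}{\subseteq}
\newcommand{\res}{{\restriction}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\num}[1]{\ulcorner #1\urcorner}
\newcommand{\Sh}[1]{\varSigma^{\HC}_{#1}}
\newcommand{\Ph}[1]{\varPi^{\HC}_{#1}}
\newcommand{\Dh}[1]{\varDelta^{\HC}_{#1}}
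\newcommand{\bSh}[1]{\mathbf\Sigma^{\HC}_{#1}}
\newcommand{\Sa}[1]{\varSigma^1_{#1}}
\newcommand{\Pa}[1]{\varPi^1_{#1}}
\newcommand{\Da}[1]{\varDelta^1_{#1}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{The full basis theorem without analytic wellordering,\\
by almost disjoint coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kanovei and Lyubetsky that, in a
generic extension of $\rL$, every non-empty lightface analytically definable
set of reals has a lightface analytically definable element, while the reals
have no such wellordering. All the level-by-level claims of the theorem are
retained. The forcing is a product of ordinary almost disjoint coding
forcings, applied to sufficiently generic sets of constructible reals.
\end{abstract}

\subsection{Introduction}

A basis theorem says that non-empty definable sets of reals have definable
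elements. The classical example is that $\Da2$ is a basis for $\Sa2$.
Already at the next level the property can fail: after a Cohen real is added
to $\rL$, the $\Pa2$ set of nonconstructible reals has no ordinal-definable
element.

The \emph{full basis theorem} is the statement that each non-empty
analytically definable set of reals has an analytically definable element.
(Here ``analytically definable'' always means lightface.) It holds whenever
the reals have an analytically definable wellordering. Kanovei and Lyubetsky
\cite{KL} showed that the converse implication fails. The purpose of this
paper is to give a simpler proof of their result.

\begin{theorem}[Kanovei and Lyubetsky]\label{main}
There is a generic extension of\/ $\rL$ which satisfies the full basis
theorem and has no analytically definable wellordering of the reals.

In detail, there is a cardinal-preserving generic extension $\rL[X]$, where
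$X=\ang{x_{\xi k}}_{\xi<\omi^\rL,\,k<\om}$ and $x_{\xi k}\in2^\om$, with the
following properties. For $m<\om$ put
$X_m=\ang{x_{\xi k}}_{\xi<\omi^\rL,\,k<m}$.
\begin{itemize}
\item[\rm(I)] In $\rL[X_m]$ the reals have a $\Da{m+3}$ wellordering $<_m$
of length $\omi$.
\item[\rm(II)] In $\rL[X]$ the set of reals of $\rL[X_m]$ is $\Sa{m+3}$, and
so is the relation $<_m$.
\item[\rm(III)] Every $\Sa{m+2}$ formula with real parameters in $\rL[X_m]$
is absolute between $\rL[X_m]$ and $\rL[X]$.
\item[\rm(IV)] In $\rL[X]$ no analytically definable relation wellorders
the reals.
\end{itemize}
\end{theorem}

As in \cite{KL}, the full basis theorem is a consequence of (I)--(III).
A non-empty $\Sa{m+2}$ set of $\rL[X]$ meets $\rL[X_m]$ by (III), and its
$<_m$-least element in $\rL[X_m]$ is analytically definable in $\rL[X]$ by
(II).

\subsection{Comments}

The proof in \cite{KL}, which follows a suggestion of Enayat, is the only
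earlier one that we know. It uses a finite-support product of variants of
Jensen's minimal singleton forcing \cite{Jen}. The factors are built from
perfect trees by $\omi$ successive fusion constructions, which have to secure
the countable chain condition and the uniqueness of the generic reals. An
auxiliary forcing relation is then introduced, shown to be invariant under
permutations and under changes of initial segments of the construction, and
compared with the true forcing relation.

Three ideas of \cite{KL} are kept here. The coordinates are divided into
$\om$ layers of increasing complexity and increasing definable genericity.
The layers are made to cooperate by a diamond sequence; our
Theorem~\ref{key} is a stripped-down form of the key sequence theorem of
\cite{KL}. Finally, (III) and (IV) are obtained by copying some coordinates to
unused ones. No result of \cite{KL} is assumed.

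The other ingredients also have a history. Almost disjoint forcing, and its
use to produce reals that take part in their own coding, are due to Jensen
and Solovay \cite{JS}. Recording information by the presence or absence of
almost disjoint codes is a device of Harrington \cite{H74,H77}. Definable
genericity of a construction carried out in $\rL$ goes back to Harrington
\cite{H74} and Kanovei \cite{K78}. Harrington combined it with almost
disjoint forcing, and Kanovei and Lyubetsky developed this combination in
\cite{KL20a,KL20b} for other definability problems. Lemma~\ref{closure} below
is an uncountable version of the usual argument about $n$-generic sets; see
\cite{Joc}.

The simplification comes from making generic only the \emph{sets to be coded}.
They are given by a single function $b$ with values $0$ and $1$, and the
forcing is the standard one that codes them. It is CCC by the
$\Delta$-system lemma, so there are no trees, fusions or refinements. We do
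not need the generic reals to be unique. Since $b$ is generic as a function
on \emph{all} constructible reals, pre-density in the forcing reduces to a
$\Pa1$ property of a countable part of $b$ (Lemma~\ref{predense}). This lets
us work directly with the true forcing relation. Both (III) and (IV) then
follow from one copying lemma. The resulting model is not the one of
\cite{KL}.

\subsection{The structure of the paper}

\textbf{Chapter~\ref{ch1}} constructs the function $b$ in $\rL$ and proves
the copying lemma; forcing plays no role there. \textbf{Chapter~\ref{ch2}}
defines the forcing and the array $X$, and proves (I) and (II).
\textbf{Chapter~\ref{ch3}} shows that the copying lemma applies to the
forcing relation. Claims (III) and (IV) are derived in
\textbf{Chapter~\ref{ch4}}.

\section{The key function}\label{ch1}

After recalling some standard facts, we construct a function whose layers are
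definable and generic to increasing degrees. We then study the relations that
can be verified from countable parts of this function.

\subsection{Definability in $\HC$}\label{facts}

Reals are elements of $2^\om$; the Baire space is identified with an
arithmetical subset of $2^\om$ in the usual way. $\HC$ is the set of
hereditarily countable sets. The classes $\Sh n$, $\Ph n$, $\Dh n$ $(n\ge1)$
refer to definability over $\HC$ without parameters, and $\bSh n$ allows
parameters. Besides basic forcing theory and Shoenfield's theorem, we use the
following standard facts; see \cite[Chapters 13 and 25]{Jech}.

\begin{itemize}
\item[(A)] A relation on reals is $\Sa{n+1}$ iff it is $\Sh n$. The class
$\Sh n$ is closed under bounded quantifiers, and a recursion of length $\omi$
with a $\Dh n$ step defines a $\Dh n$ function.

\item[(B)] $\Pa1$ formulas are absolute for transitive models of
$\mathbf{ZFC}^-$. A relation on $\HC$ that is $\Pa1$ in real codes of its
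arguments is $\Dh1$.

\item[(C)] In $\rL$, the canonical wellordering $<_\rL$ orders
$\HC=\rL_{\omi}$ in type $\omi$, and the corresponding enumeration is $\Dh1$.
In an extension of $\rL$ with the same $\omi$, the set $\rL_{\omi}$ is
$\Sh1$. Hence a relation that is $\Sh n$ in $\rL$ is $\Sh n$ in the extension.

\item[(D)] In $\rL$ there is a $\Dh1$ sequence
$\ang{S_\delta}_{\delta<\omi}$ such that
$\{\delta:S_\delta=A\cap\rL_\delta\}$ is stationary for every $A\sq\HC$.
(This is Jensen's diamond sequence, defined by taking the $<_\rL$-least
counterexample at each limit step.)
\end{itemize}

\subsection{Key function theorem}

\textbf{For the rest of this chapter we argue in $\rL$.} Put
\[
I=\omi\times\om,\qquad J=I\times\om\times2,\qquad E=J\times2^\om .
\]
Elements of $I$ are called \emph{blocks}, and elements of $J$ \emph{slots}.
The \emph{layer} of a block $(\xi,k)$ is $k$. A slot $j=(i,n,v)$, and each
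point $(j,r)\in E$, is said to lie in the block $i$ and in the layer of $i$.
Let $E_k$ be the set of points of layer $k$.

A \emph{fragment} is an at most countable partial function from $E$ to $2$.
The letters $s,t$ always denote fragments. Two partial functions
\emph{conflict} if they have different values at some point, and
\emph{agree} otherwise. Given $b:E\to2$, let $T_k$ be the set of fragments
that agree with $b$ on all layers below $k$. Thus $T_0$ is the set of all
fragments.

\begin{theorem}\label{key}
There is a function $b:E\to2$ such that, for every $k<\om$,
\begin{itemize}
\item[\rm(i)] $b\res E_k$ is $\Dh{k+2}$;
\item[\rm(ii)] if $W\sq T_k$ is $\bSh{k+1}$, then either $s\sq b$ for some
$s\in W$, or there is a fragment $t\sq b$ that conflicts with every $s\in W$.
\end{itemize}
\end{theorem}

\begin{proof}
For each $k$ fix a universal $\Sh{k+1}$ set $U_k$, so that its sections
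$U_k(w)$, $w\in\HC$, are exactly the $\bSh{k+1}$ sets of fragments. By (D)
there is a $\Dh1$ sequence of triples
$(t_\delta,k_\delta,w_\delta)\in T_0\times\om\times\HC$ such that, for all
$b:E\to2$, $k<\om$ and $w\in\HC$,
\begin{equation}\label{guess}
(t_\delta,k_\delta,w_\delta)=(b\cap\rL_\delta,\,k,\,w)
\quad\text{for stationarily many }\delta .
\end{equation}
(Read the triple off $S_\delta$ when $S_\delta$ has the form
$(\{0\}\times t)\cup\{(1,(k,w))\}$, and use a default value otherwise.)

Let $s_\delta$ be the $<_\rL$-least member of $U_{k_\delta}(w_\delta)$ that
agrees with $t_\delta$, or $\varnothing$ if there is none. For a fixed $l$,
the relation ``$k_\delta\le l$ and $s=s_\delta$'' is a Boolean combination of
$\Sh{l+1}$ relations, so it is $\Dh{l+2}$.

For each $l$ separately, define an increasing sequence of fragments
$b^l_\delta$, $\delta<\omi$, with domains in $E_l$. Start with $\varnothing$
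and take unions at limits. To get $b^l_{\delta+1}$ from $b^l_\delta$, make two
steps:
\begin{itemize}
\item if $k_\delta\le l$ and $s_\delta$ agrees with $b^l_\delta$, add
$s_\delta\res E_l$;
\item then give the value $0$ to all points of $E_l\cap\rL_\delta$ that still
have no value.
\end{itemize}
Let $b=\bigcup_{l,\delta}b^l_\delta$. The recursion for layer $l$ consults
$s_\delta$ only when $k_\delta\le l$, so (i) holds by (A).

To prove (ii), write $W=U_k(w)$. For club many limit $\delta$ we have
$b^l_\gamma\in\rL_\delta$ for all $\gamma<\delta$ and all $l$, and hence
$b^l_\delta\sq b\cap\rL_\delta$ for all $l$. Take such a $\delta$ satisfying
\eqref{guess}. If every member of $W$ conflicts with
$t_\delta=b\cap\rL_\delta$, we are done. Otherwise $s_\delta\in W$, and
$s_\delta$ agrees with $t_\delta$, hence with every $b^l_\delta$. So
$s_\delta\res E_l\sq b$ for $l\ge k$ by construction. The same holds for
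$l<k$ because $W\sq T_k$. Thus $s_\delta\sq b$.
\end{proof}

We fix such a function $b$ from now on. By (i), the set $T_k$ is $\Dh{k+1}$.

\subsection{Permutations and certificates}

Let $\Gamma_k$ be the group of permutations of $I$ that move at most countably
many blocks, none of them of layer less than $k$. As an element of $\HC$, a
permutation is represented by its restriction to the blocks that it moves.

A permutation $\pi$ acts on slots, points and fragments by replacing each
block $i$ with $\pi(i)$. It acts in the same way on the conditions and names
introduced later, and on tuples and countable sets of such objects. Every
variable below ranges over one of these sorts, each of which is a $\Dh1$ set.
A relation $C$ is \emph{$\Gamma_k$-invariant} if
$C(a)\Leftrightarrow C(\pi a)$ for all $\pi\in\Gamma_k$. For instance, $T_k$
is $\Gamma_k$-invariant.

\begin{definition}
A relation $R$ is \emph{$k$-certified} if there is a $\Gamma_k$-invariant
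$\Sh{k+1}$ relation $C$ such that, for all $a$,
\[
R(a)\iff C(t,a)\text{ holds for some fragment }t\sq b .
\]
\end{definition}

The relation $R$ itself need not be invariant, or definable in $\HC$. Clearly
a $k$-certified relation is $(k+1)$-certified.

\begin{lemma}\label{closure}
{\rm(i)} Every $\Gamma_k$-invariant $\Sh{k+1}$ relation is $k$-certified.
The $k$-certified relations are closed under $\land$, $\lor$ and $\exists$.

{\rm(ii)} If $\neg R$ is $k$-certified, then there is a $\Gamma_k$-invariant
$\Ph{k+1}$ relation $C'$ such that $R(a)$ holds iff $C'(t,a)$ holds for some
$t\sq b$. In particular, $R$ is $(k+1)$-certified.
\end{lemma}

\begin{proof}
(i) For a conjunction use
$\exists\,t_1,t_2\sq t\,(C_1(t_1,a)\land C_2(t_2,a))$. The rest is immediate.

(ii) Let $C$ certify $\neg R$, and put $W_a=\{s\in T_k:C(s,a)\}$. Let
$C'(t,a)$ say that $t$ conflicts with every member of $W_a$. This relation is
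$\Ph{k+1}$ and $\Gamma_k$-invariant. All fragments of $b$ belong to $T_k$, so
$R(a)$ holds iff no member of $W_a$ is included in $b$. By
Theorem~\ref{key}(ii), this is the case iff $C'(t,a)$ holds for some $t\sq b$.
\end{proof}

\begin{lemma}[copying]\label{copy}
Suppose that $\neg R$ is $k$-certified and $R(a)$ holds. Let $c,d\sq I$ be at
most countable, with all blocks in $d$ of layers $\ge k$. Then $R(\pi a)$
holds for some involution $\pi\in\Gamma_k$ that exchanges $d$ with a set $d'$
of blocks of layer $k$, disjoint from $c\cup d$, and fixes all other blocks.
\end{lemma}

\begin{proof}
Take $C'$ as in Lemma~\ref{closure}(ii), and $t\sq b$ with $C'(t,a)$. Enlarge
$c$ so that it contains every block occurring in $t$. Let $W$ be the set of
all fragments $\pi t$, where $\pi$ is an involution of the kind described.
This is a $\bSh1$ set.

Given any $t'\sq b$, choose $\pi$ so that $d'$ also avoids the blocks
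occurring in $t'$. Then $\pi t$ consists of the part of $t$ outside $d$, which
is included in $b$, and of a part lying in $d'$, where $t'$ is undefined. So
$\pi t$ agrees with $t'$.

Thus the second alternative of Theorem~\ref{key}(ii), with $k=0$, fails for
$W$. Hence $\pi t\sq b$ for some $\pi$ as described. By invariance we have
$C'(\pi t,\pi a)$, and therefore $R(\pi a)$.
\end{proof}

\section{The forcing notion and the model}\label{ch2}

We add an almost disjoint code for each section of $b$. The array $X$ retains
only some of these codes, and its digits record which ones are retained.

\subsection{Almost disjoint forcing}

For $j\in J$ let $B_j=\{r\in2^\om\cap\rL:b(j,r)=1\}$. A set
$y\sq2^{<\om}$ \emph{avoids} a real $r$ if $r\res l\in y$ for only finitely
many $l$. It \emph{codes} $B_j$ if the constructible reals that it avoids are
exactly the members of $B_j$.

By a \emph{family} we mean a sequence $Y=\ang{y_j}_{j\in J}$ of subsets of
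$2^{<\om}$. We consider two kinds of \emph{requirements} on a family:
\begin{itemize}
\item positive ones, $(j,\sigma)$, meaning that $\sigma\in y_j$;
\item negative ones, $(j,r,n)$ with $r\in2^\om\cap\rL$, meaning that
$r\res l\notin y_j$ for all $l\ge n$.
\end{itemize}
Let $\dQ$ be the set of all finite sets of requirements that are satisfied by
some family. Equivalently, these are the finite sets that do not contain both
$(j,r\res l)$ and $(j,r,n)$ with $l\ge n$. Call $p,q\in\dQ$ \emph{compatible}
if $p\cup q\in\dQ$.

For $p\in\dQ$, let $\hat p$ be the finite fragment that assigns $1$ to each
point $(j,r)$ with $(j,r,n)\in p$ for some $n$. Our forcing notion is
\[
\dP=\{p\in\dQ:\hat p\sq b\}\in\rL ,
\]
where larger sets are stronger conditions. It is the finite-support product of
the almost disjoint forcings for the sets $B_j$. Two conditions are compatible
in $\dP$ iff they are compatible in the above sense.

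Let $G\sq\dP$ be generic over $\rL$. It determines the family $Y_G$ with
$y_j=\{\sigma:\{(j,\sigma)\}\in G\}$, and $Y_G$ satisfies every $p\in G$.

\begin{lemma}\label{ccc}
$\dP$ is CCC, and each term $y_j$ of $Y_G$ codes $B_j$.
\end{lemma}

\begin{proof}
Among uncountably many conditions there are uncountably many whose sets of
slots form a $\Delta$-system and which have the same positive requirements at
the slots of the root. Any two of these are compatible.

If $r\in B_j$, then $(j,r,n)$ can be added to any given condition for all
large $n$. If $r\in(2^\om\cap\rL)\smallsetminus B_j$, then $r$ differs from
the finitely many reals mentioned at the slot $j$ by a given condition, so
$(j,r\res l)$ can be added for all large $l$. The second claim follows by
genericity.
\end{proof}

Thus $\rL[G]$ and its inner models have the same cardinals as $\rL$. Let
$\dP^{-j}$ consist of the conditions that do not mention the slot $j$. It is a
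factor of $\dP$, so $G^{-j}=G\cap\dP^{-j}$ is $\dP^{-j}$-generic over $\rL$.

\begin{lemma}\label{nocode}
No set in $\rL[G^{-j}]$ codes $B_j$.
\end{lemma}

\begin{proof}
We argue in $\rL$. Suppose that $p$ forces, in $\dP^{-j}$, that $\dot y$ codes
$B_j$. For each string $\sigma$ choose an antichain $A_\sigma\sq\dP^{-j}$ that
is maximal among the conditions forcing $\sigma\in\dot y$. It is countable.
Say that $q\in\dQ$ \emph{excludes} $r$ if, for all large $l$, $q$ is
incompatible with every member of $A_{r\res l}$. For $q\in\dP^{-j}$, this
means that there is $n$ such that $q$ forces $r\res l\notin\dot y$ for all
$l\ge n$. The set
\[
W=\bigl\{\hat q\cup\{((j,r),0)\}:
p\sq q\in\dQ,\ q\text{ does not mention }j,\ q\text{ excludes }r\bigr\}
\]
is $\bSh1$. If one of its members were included in $b$, then $q$ would belong
to $\dP^{-j}$ and would force $\dot y$ to avoid a real $r\notin B_j$, contrary
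to the choice of $p$. By Theorem~\ref{key}(ii), some $t\sq b$ conflicts with
every member of $W$.

There is $r\in B_j$ with $(j,r)\notin\dom t$. To see this, apply
Theorem~\ref{key}(ii) to the set of one-point fragments $\{((j,r),1)\}$ with
$(j,r)\notin\dom t$; no fragment conflicts with all of them. As $p$ forces
$\dot y$ to avoid this $r$, some $q\supseteq p$ in $\dP^{-j}$ excludes $r$.
But then $\hat q\cup\{((j,r),0)\}$ belongs to $W$ and agrees with $t$, a
contradiction.
\end{proof}

\subsection{The generic array}

Fix a recursive enumeration of $2^{<\om}$. If $\sigma$ is the $l$th string,
put $\num{n,\sigma}=2^n(2l+1)$. This is a bijection from $\om\times2^{<\om}$
onto $\om\smallsetminus\{0\}$, and $\num{n,\sigma}>n$. For any family $Y$ and
any block $i$, define $x_i[Y]=x_i\in2^\om$ by recursion:
\begin{equation}\label{self}
x_i(0)=0,\qquad
x_i(\num{n,\sigma})=1\iff\sigma\in y_{(i,\,n,\,x_i(n))} .
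\end{equation}
So the $n$th digit of $x_i$ selects one of the slots $(i,n,0)$ and $(i,n,1)$,
and the set in the selected slot is written into later digits of $x_i$.

From now on $x_i$ without an argument means $x_i[Y_G]$. For $i=(\xi,k)$ this
is the real $x_{\xi k}$ of Theorem~\ref{main}, and $X=\ang{x_i}_{i\in I}$.

\begin{lemma}\label{digits}
Let $j=(i,n,v)$. If $x_i(n)=v$, then a set in $\rL[x_i]$ codes $B_j$. If
$x_i(n)\ne v$, then no set in $\rL[X]$ codes $B_j$. The reals $x_i$ are
pairwise distinct.
\end{lemma}

\begin{proof}
If $x_i(n)=v$, then $y_j$ is recursive in $x_i$ by \eqref{self}, and it codes
$B_j$. If $x_i(n)\ne v$, then the recursion \eqref{self} never consults $y_j$.
So $X$ is unchanged when $y_j$ is replaced with $\varnothing$. Hence
$X\in\rL[G^{-j}]$, and Lemma~\ref{nocode} applies.

Finally, if $x_i=x_h$ and $i\ne h$, then $y_{(i,0,0)}=y_{(h,0,0)}$. This set
codes $B_{(i,0,0)}$ and lies in $\rL[G^{-(i,0,0)}]$, which is impossible.
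\end{proof}

\subsection{Real names}

A \emph{name} is a pair $\tau=(f,u)\in\rL$, where $u\in I^\om$ and $f$ is a
code of a Borel function from $(2^\om)^\om$ to $2^\om$, that is, a sequence of
Borel codes, one for each digit of the value. The \emph{support} of $\tau$ is
the range of $u$. The value of $\tau$ at a family $Y$ is
\[
\tau[Y]=f\bigl(\ang{x_{u(n)}[Y]}_{n<\om}\bigr).
\]
Permutations act by $\pi\tau=(f,\pi\circ u)$. Let $\dot x_i$ be the name in
which $u$ is constantly $i$ and $f$ is a fixed code of the first projection.
Then $\dot x_i[Y]=x_i[Y]$ and $\pi\dot x_i=\dot x_{\pi(i)}$. Note that the
notion of a name does not involve $b$.

\begin{lemma}\label{names}
$\rL[X]$ is a generic extension of $\rL$, and its reals are exactly the values
$\tau[Y_G]$ of names. If $m\ge1$, then the reals of $\rL[X_m]$ are exactly the
values of names supported in layers below $m$.
\end{lemma}

\begin{proof}
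In the completion of $\dP$, consider the Boolean values of the statements
$\ang{x_{u(n)}}_{n<\om}\in Z$, where $u\in I^\om\cap\rL$ and $Z$ is a Borel
set coded in $\rL$. Countably many sequences $u$ can be merged into one, so
these values form, in $\rL$, a subalgebra $\dB$ closed under countable joins.
By CCC, $\dB$ is a complete subalgebra. Identify $G$ with the corresponding
ultrafilter. Then $X$ and $G\cap\dB$ are constructible from each other, so
$\rL[X]=\rL[G\cap\dB]$ is a $\dB$-generic extension.

Hence every real of $\rL[X]$ is the characteristic function of a set
$\{n:a_n\in G\}$, where $\ang{a_n}_{n<\om}\in\rL$ is a sequence in $\dB$.
Merging the corresponding sequences $u$ gives a name for this real.
Conversely, values of names obviously lie in $\rL[X]$. For $X_m$, use the same
argument with $\omi\times m$ in place of $I$.
\end{proof}

\subsection{Definability of the submodels}

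\begin{theorem}\label{def}
Claims {\rm(I)} and {\rm(II)} of Theorem~\ref{main} hold.
\end{theorem}

\begin{proof}
For $m=0$ take G\"odel's $\Sa2$ wellordering of the $\Sa2$ set of
constructible reals. Let $m\ge1$, and argue in either of the models
$\rL[X_m]$ and $\rL[X]$. By Lemma~\ref{digits}, for blocks $i$ of layers below
$m$,
\[
x_i(n)=v\iff\exists\,y\ \bigl(y\text{ codes }B_{(i,n,v)}\bigr).
\]
For slots $j$ of these layers, the relations $b(j,r)=1$ and $b(j,r)=0$ are
$\Sh{m+1}$, by Theorem~\ref{key}(i) and (C). Now $y$ codes $B_j$ iff, for all
$r$, the first relation implies that $y$ avoids $r$ and the second implies
that it does not. This is a $\Ph{m+1}$ condition. Hence the relation
$x_i(n)=v$, restricted to layers below $m$, is $\Sh{m+2}$.

Let $\ang{\tau_\alpha}_{\alpha<\omi}$ list the names supported in layers below
$m$, in the order $<_\rL$. This list is $\Sh1$. Put
$z_\alpha=\tau_\alpha[Y_G]$. Then $z=z_\alpha$ iff there are $f$, $u$ and
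$w\in(2^\om)^\om$ such that
\[
\tau_\alpha=(f,u)\ \land\ \forall n,l\,\bigl(x_{u(n)}(l)=w_n(l)\bigr)
\ \land\ z=f(w).
\]
So the function $\alpha\mapsto z_\alpha$ is $\Sh{m+2}$. By Lemma~\ref{names}
its range is the set of reals of $\rL[X_m]$, which is therefore $\Sh{m+2}$.
For $z,z'$ in this set, put
\[
z<_mz'\iff\exists\,\alpha\,\bigl(z=z_\alpha\ \land\
\forall\beta\le\alpha\ \exists z''\,(z''=z_\beta\land z''\ne z')\bigr).
\]
This orders the reals of $\rL[X_m]$ by their first occurrence in the list. It
is a $\Sh{m+2}$ wellordering of length $\omi$, and it is the same in both
models. By (A), the set and the ordering are $\Sa{m+3}$. In $\rL[X_m]$ the
ordering is total on the reals, so there it is $\Da{m+3}$.
\end{proof}

\section{The forcing relation}\label{ch3}

\textbf{In this chapter we argue in $\rL$.} We show that the forcing relation
for analytic formulas is certified at the appropriate levels. To begin with,
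the relations $p\in\dP$ and $p\notin\dP$, for $p\in\dQ$, are $0$-certified.
They are certified by ``$\hat p\sq t$'' and by ``$\hat p$ conflicts with $t$''
respectively.

\subsection{Pre-dense sets}

Let $\cA$ range over at most countable collections of at most countable
subsets of $\dQ$.

\begin{lemma}\label{predense}
The relation ``every $A\in\cA$ is a pre-dense subset of\/ $\dP$'' is
$0$-certified.
\end{lemma}

\begin{proof}
Let $C(t,\cA)$ be the conjunction of the following two statements:
\begin{itemize}
\item[(a)] $\hat p\sq t$ for all $p\in\bigcup\cA$;
\item[(b)] if $q\in\dQ$ and $\hat q$ agrees with $t$, then every $A\in\cA$ has
a member compatible with $q$.
\end{itemize}
This relation is $\Gamma_0$-invariant. In (b) it suffices to consider those
$q$ that mention only slots occurring in $\bigcup\cA$, since deleting the
other requirements preserves agreement with $t$ and does not affect
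compatibility. Given an enumeration of these slots, such a $q$ is specified by
finitely many integers and reals. The reals are arbitrary, as we work in
$\rL$. Thus (b) is $\Pa1$ in the codes, and $C$ is $\Dh1$ by (B).

Suppose that $t\sq b$ and $C(t,\cA)$. Then each $A\in\cA$ is a subset of $\dP$
by (a). It is pre-dense by (b), because $\hat q$ agrees with $t$ for every
$q\in\dP$.

Conversely, let every $A\in\cA$ be a pre-dense subset of $\dP$. The set
\[
W=\{\hat q:q\in\dQ\text{ is incompatible with all members of some }A\in\cA\}
\]
is $\bSh1$, and none of its members is included in $b$. By
Theorem~\ref{key}(ii), some $t\sq b$ conflicts with all of them, which is (b).
Adding the countably many fragments $\hat p$, $p\in\bigcup\cA$, to $t$, we get
(a) as well.
\end{proof}

\subsection{Forcing analytic formulas}

Let $\varphi(\vec z)$ be a parameter-free formula of second order arithmetic.
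For $p\in\dQ$ and a tuple of names $\vec\tau$, let $F_\varphi(p,\vec\tau)$
mean:
\[
p\in\dP,\text{ and }p\text{ forces that }\varphi(\vec\tau[Y_G])
\text{ is true in }\rL[X].
\]

\begin{lemma}\label{base}
If $\varphi$ is $\Pa1$, then $F_\varphi$ is $0$-certified.
\end{lemma}

\begin{proof}
Consider the following statement about $p$, $\cA$ and $\vec\tau$.
\begin{itemize}
\item[$(*)$] If a family $Y$ satisfies $p$ and at least one member of each
$A\in\cA$, then $\varphi(\vec\tau[Y])$ holds.
\end{itemize}
It is $\Gamma_0$-invariant. It involves only countably many terms of $Y$,
namely those at slots that occur in $p$ or $\cA$ or lie in the supports of
$\vec\tau$. Hence it is $\Pa1$ in the codes, and so it is $\Dh1$. By
Lemmas~\ref{closure}(i) and~\ref{predense}, it remains to check that a
condition $p\in\dP$ satisfies $F_\varphi(p,\vec\tau)$ iff $(*)$ holds for some
$\cA$ consisting of pre-dense subsets of $\dP$. Note that $\varphi$ is
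absolute between $\rL[X]$ and $\rL[G]$.

Suppose that there is such an $\cA$, and let $G\ni p$ be generic. By
absoluteness, $(*)$ is true in $\rL[G]$. As $G$ meets every $A\in\cA$, it
applies to $Y_G$. Thus $F_\varphi(p,\vec\tau)$ holds.

Conversely, assume $F_\varphi(p,\vec\tau)$. Take a countable $M\prec H_\theta$,
with $\theta$ large and regular, that contains $\dP$, $p$ and $\vec\tau$. Let
$\cA$ consist of the maximal antichains of $\dP$ that belong to $M$. By CCC
they are countable, and so they are subsets of $M$. Let $Y$ be as in the
hypothesis of $(*)$. Then
\[
g=\{q\in\dP\cap M:Y\text{ satisfies }q\}
\]
is a filter on $\dP\cap M$ that contains $p$ and meets every $A\in\cA$. Hence
it is generic over $M$. The family determined by $g$ coincides with $Y$ on
$J\cap M$, and this set includes all slots in the supports of $\vec\tau$. By
the forcing theorem, applied to the transitive collapse of $M$, the formula
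$\varphi(\vec\tau[Y])$ holds in a transitive model of $\mathbf{ZFC}^-$. By (B)
it is true. This proves $(*)$.
\end{proof}

\begin{theorem}\label{forc}
If $\varphi$ is $\Pa{k+2}$, then $\neg F_\varphi$ is $k$-certified.
\end{theorem}

\begin{proof}
We use induction on $k$. Write $\varphi$ as $\forall z\,\neg\psi(z,\vec z)$,
where $\psi$ is $\Pa{k+1}$. The relation $F_\psi$ is $k$-certified: for $k=0$
by Lemma~\ref{base}, and for $k>0$ by the inductive hypothesis and
Lemma~\ref{closure}(ii). By Lemma~\ref{names}, every real of $\rL[X]$ is the
value of a name $\rho$. Therefore
\[
\neg F_\varphi(p,\vec\tau)\iff p\notin\dP\ \lor\
\exists\,q\,\exists\,\rho\ \bigl(p\sq q\land F_\psi(q,\rho,\vec\tau)\bigr).
\]
The right-hand side is $k$-certified by Lemma~\ref{closure}(i).
\end{proof}

\section{Elementarity and non-wellorderability}\label{ch4}

Each of the two remaining claims is an application of Lemma~\ref{copy}. In
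both we use the following observation.
\begin{itemize}
\item[$(\dagger)$] Let $\pi$ exchange $d$ with $d'$ as in Lemma~\ref{copy},
and let $p\in\dQ$ mention no block in $d'$. Then $p$ and $\pi p$ are
compatible.
\end{itemize}
Indeed, only $p$ imposes requirements in $d$, only $\pi p$ does so in $d'$,
and elsewhere the two coincide.

\subsection{Elementary equivalence}

\begin{theorem}\label{elem}
Claim {\rm(III)} of Theorem~\ref{main} holds.
\end{theorem}

\begin{proof}
The case $m=0$ is Shoenfield's theorem, so let $m\ge1$. By the Tarski--Vaught
argument it suffices to prove the following. If $\varphi$ is $\Pa{m+1}$, $a$
is a real in $\rL[X_m]$, and $\rL[X]\models\exists z\,\varphi(z,a)$, then
$\rL[X]\models\varphi(z,a)$ for some $z\in\rL[X_m]$.

Write $a=\tau[Y_G]$, where $\tau$ is supported in layers below $m$. Let
$p_0\in G$ force that $\exists z\,\varphi(z,\tau[Y_G])$ holds in $\rL[X]$. We
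show, in $\rL$, that the conditions forcing the existence of a witness in
$\rL[X_m]$ are dense below $p_0$.

Any extension of $p_0$ has a further extension $p$ such that
$F_\varphi(p,\rho,\tau)$ holds for some name $\rho$. By Theorem~\ref{forc},
$\neg F_\varphi$ is $(m-1)$-certified. Apply Lemma~\ref{copy} with $k=m-1$,
taking for $d$ the blocks of layers $\ge m$ in the support of $\rho$, and for
$c$ all blocks occurring in $p$, $\rho$ or $\tau$. We obtain $\pi$ such that
$F_\varphi(\pi p,\pi\rho,\pi\tau)$ holds. In particular $\pi p\in\dP$.

The support of $\tau$ is disjoint from $d\cup d'$, so $\pi\tau=\tau$. The name
$\pi\rho$ is supported in layers below $m$, since $\pi$ moves $d$ into layer
$m-1$ and fixes the rest of the support of $\rho$. By $(\dagger)$,
$p\cup\pi p$ is a condition in $\dP$. It extends $p$ and forces that
$(\pi\rho)[Y_G]$ is a witness in $\rL[X_m]$.
\end{proof}

\subsection{Non-wellorderability}

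\begin{theorem}\label{nowo}
Claim {\rm(IV)} of Theorem~\ref{main} holds.
\end{theorem}

\begin{proof}
Suppose that a parameter-free formula $\varphi(z,z')$ defines a strict
wellordering of the reals in $\rL[X]$. We may take $\varphi$ to be $\Pa{k+2}$
for some $k$. In $\rL$, let $R(p,i)$ be the relation
\[
F_\varphi(p,\dot x_i,\dot x_h)\text{ holds for all blocks }h\ne i
\text{ of layers}\ge k .
\]
The condition ``$h\ne i$ and $h$ has layer $\ge k$'' is $\Dh1$ and
$\Gamma_k$-invariant, and the $\Dh1$ map $i\mapsto\dot x_i$ commutes with
permutations. So $\neg R$ is $k$-certified, by Theorem~\ref{forc} and
Lemma~\ref{closure}(i).

The reals $x_h$, for $h$ of layers $\ge k$, are pairwise distinct by
Lemma~\ref{digits}. Let $x_i$ be the least of them in the wellordering. Take
$p\in G$ forcing this, and also forcing that $\varphi$ defines an asymmetric
relation in $\rL[X]$. Then $R(p,i)$ holds.

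Apply Lemma~\ref{copy} with $d=\{i\}$, and with $c$ the set of blocks
occurring in $p$. We get $\pi$ such that $R(\pi p,h)$ holds, where
$h=\pi(i)\ne i$ has layer $k$. Now $R(p,i)$ gives
$F_\varphi(p,\dot x_i,\dot x_h)$, while $R(\pi p,h)$ gives
$F_\varphi(\pi p,\dot x_h,\dot x_i)$. By $(\dagger)$, $p\cup\pi p$ is a
condition in $\dP$. It forces both $\varphi(x_i,x_h)$ and $\varphi(x_h,x_i)$
in $\rL[X]$, contrary to the choice of $p$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G\sq\dP$ be generic over $\rL$, and define $X$ from $Y_G$ by
\eqref{self}. By Lemmas~\ref{ccc} and~\ref{names}, $\rL[X]$ is a
cardinal-preserving generic extension of $\rL$. Theorem~\ref{def} gives (I)
and (II), Theorem~\ref{elem} gives (III), and Theorem~\ref{nowo} gives (IV).
The full basis theorem follows as explained in the Introduction.
\end{proof}

\begin{thebibliography}{99}
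\small

\bibitem{H74}
L.~Harrington, \emph{The constructible reals can be anything}, unpublished
notes, 1974.

\bibitem{H77}
L.~Harrington, Long projective wellorderings, \emph{Ann. Math. Logic}
12 (1977), 1--24.

\bibitem{Jech}
T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Jen}
R.~B.~Jensen, Definable sets of minimal degree, in: Y.~Bar-Hillel (ed.),
\emph{Mathematical Logic and Foundations of Set Theory}, North-Holland, 1970,
122--128.

\bibitem{JS}
R.~B.~Jensen and R.~M.~Solovay, Some applications of almost disjoint sets, in:
Y.~Bar-Hillel (ed.), \emph{Mathematical Logic and Foundations of Set Theory},
North-Holland, 1970, 84--104.

\bibitem{Joc}
C.~G.~Jockusch, Degrees of generic sets, in: \emph{Recursion Theory: its
Generalisations and Applications}, London Math. Soc. Lecture Note Ser. 45,
Cambridge University Press, 1980, 110--139.

\bibitem{K78}
V.~Kanovei, On the nonemptiness of classes in axiomatic set theory,
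\emph{Math. USSR Izv.} 12 (1978), 507--535.

\bibitem{KL}
V.~Kanovei and V.~Lyubetsky, The full basis theorem does not imply analytic
wellordering, arXiv:1702.03566 (2017); \emph{Ann. Pure Appl. Logic}
172 (2021), 102929.

\bibitem{KL20a}
V.~Kanovei and V.~Lyubetsky, Models of set theory in which nonconstructible
reals first appear at a given projective level, \emph{Mathematics}
8 (2020), 910.

\bibitem{KL20b}
V.~Kanovei and V.~Lyubetsky, On the $\Delta^1_n$ problem of Harvey Friedman,
\emph{Mathematics} 8 (2020), 1477.

\end{thebibliography}

\end{document}
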